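\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionD*}{Assumption D}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\HH{{\mathcal H}}

\title{Mean field games of timing and weak equilibria by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmona, Delarue and Lacker showed that a mean field game of timing with Brownian common noise and a continuous objective has a weak equilibrium, and that the weak equilibria are exactly the limits of approximate Nash equilibria. We give a short, self-contained proof of these results under the original hypotheses. Existence follows from a finite forward recursion and a separating hyperplane in Euclidean space. The proof uses no topological fixed point theorem, no discretization of the common noise, and no density theorem for stopping times.
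\end{abstract}

\maketitle

\section{Introduction}

In a mean field game of timing, each member of a large population decides when to leave, and her reward depends on the distribution of the departure times. Carmona, Delarue and Lacker \cite{CDL} introduced these games as models of bank runs. Games with strategic complementarities are treated there by a short argument based on Tarski's theorem, which we do not revisit. Our subject is the general theory to which most of their proofs are devoted (Sections 6--8 and Appendix A of \cite{CDL}). It asserts that a weak mean field equilibrium (MFE) exists whenever the objective is bounded and suitably continuous, and that the weak MFE are precisely the limits of approximate equilibria of the $n$-player games.

The obstacle to existence is the common noise, because conditional laws behave badly under weak limits. Following \cite{CDLcommon}, the proof in \cite{CDL} replaces the common noise by a finite filtration, solves the resulting game with the theorems of Berge and Kakutani, and then checks each equilibrium property along a weak limit. Optimality survives the limit thanks to a theorem which approximates every compatible random time, in law, by stopping times depending continuously on the inputs. The same theorem underlies both limit theorems. This approximation theory is presented again in \cite[Section 7.2]{CDbook} and developed further by Beiglb\"ock and Lacker \cite{BL}.

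The later existence proofs known to us, outside of the monotone setting, also rest on topological fixed points. Burzoni and Campi \cite{BC} discretize and pass to the limit in a bank run model with absorption. Ferrari and Pajola \cite{FP} use Schauder's theorem when the common noise is generated by a countable partition. Cosso, D'Andolfi and Dumitrescu \cite{CDD} use the Kakutani--Fan--Glicksberg theorem in the absence of common noise.

Our proof is built on two observations. The first is that the equilibrium conditions can be made \emph{linear} in the joint law $P$ of the noises, the population measure and the stopping time. It is enough that $P$ lie in a certain compact convex set $\K$ and that $R(P,\kappa)\le0$ for all $\kappa$. Here $\kappa$ is a rule prescribing the probabilities of stopping at finitely many dates, as continuous functions of the past, and $R(P,\kappa)$ is the gain from switching to that rule. The second observation is that any \emph{one} of these inequalities is easy to satisfy: let the whole population use $\kappa$, so that switching to $\kappa$ gains nothing. This prescription is not circular, because a decision at a given date depends only on the strictly earlier decisions of the population. Since a mixture of rules is a rule, a separating hyperplane then yields a law satisfying all the inequalities. We never have to study a best response map. The same inequalities identify the limits of $n$-player equilibria. For the converse, we use the noise of one player to simulate the equilibrium for the others.

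The separation argument is modeled on the proofs of existence of correlated equilibria by Hart and Schmeidler \cite{HS} and by Nau and McCardle \cite{NM}. The closest work in mean field games is that of Campi, Cannerozzi and Fischer \cite{CCF}, who obtain coarse correlated equilibria from a minimax theorem; see also the linear programming formulation in \cite{CCT}. In those papers a deviating agent cannot observe the random population measure. In a weak MFE she can react to it, and our contribution is to notice that the method still applies. Compactness of randomized stopping times, and their representation as mixtures of stopping times, go back to Baxter and Chacon \cite{BaxterChacon}. The set $\K$ plays the part of the pre-solutions of \cite{CDLcommon,Lacker}, and the form of the limit theorems originates in \cite{Lacker}.

Section \ref{se:results} recalls the model and states the three theorems. Section \ref{se:tools} puts the equilibrium conditions in linear form. Existence is proved in Section \ref{se:existence} and the limit theorems in Section \ref{se:limits}; these two sections are independent of each other. No result of \cite{CDL} is used.

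\section{Weak equilibria: Main results}\label{se:results}

Fix $T>0$. Let $\C$ be the space of continuous real paths on $[0,T]$ starting from zero,\footnote{In \cite{CDL} paths may start anywhere. This makes no difference, as all the measures involved are carried by the paths starting from zero.} with the supremum norm and the Wiener measure $\W$. For a Polish space $S$, the set $\P(S)$ of Borel probability measures carries the weak topology, $C_b(S)$ is the set of bounded continuous functions, and $\langle m,g\rangle=\int g\,dm$. The phrase ``a function of'' always refers to a Borel function.

The reward for stopping at time $t$ is $F(b,w,m,t)$, where $b$ is the path of the common noise, $w$ is the path of the agent's own noise, and $m$ is the distribution of the stopping times in the population. The following hypothesis, whose name we keep from \cite{CDL}, is in force throughout.

\begin{assumptionD*}
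$F:\C^2\times\P([0,T])\times[0,T]\to\R$ is a bounded Borel function, and $F(b,w,\cdot,\cdot)$ is continuous for $\W^2$-almost every $(b,w)$.
\end{assumptionD*}

Set $\Y=\C\times[0,T]$, $\X=\C^2\times\P(\Y)$ and $\Omega=\X\times[0,T]$. For $x=(b,w,m)\in\X$, abbreviate
\[
G(x,t)=F(b,w,\overline m,t),\qquad\text{where } \overline m=m(\C\times\cdot\,).
\]

\subsection{The $n$-player game}
Let $B,W^1,W^2,\ldots$ be independent Wiener processes under a probability measure $\PP$. All $n$ players observe the filtration $\FF^n=(\F^n_t)_{t\in[0,T]}$ generated by $(B,W^1,\ldots,W^n)$. Brownian filtrations may be taken raw or augmented, as the proofs cover both conventions. For a profile $\vec\tau=(\tau_1,\ldots,\tau_n)$ of $[0,T]$-valued $\FF^n$-stopping times, define
\[
\mu^n=\frac1n\sum_{i=1}^n\delta_{(W^i,\tau_i)},\qquad J_i(\vec\tau)=\E[G(B,W^i,\mu^n,\tau_i)].
\]
The profile is an \emph{$\epsilon$-Nash equilibrium} if $J_i(\vec\tau^{\,-i},\sigma)\le J_i(\vec\tau)+\epsilon$ for every $i$ and every such stopping time $\sigma$, where $(\vec\tau^{\,-i},\sigma)$ denotes the profile with $\sigma$ in place of $\tau_i$. With a profile we associate the law
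\begin{equation}\label{eq:Pn}
P_n=\frac1n\sum_{i=1}^n\PP\circ(B,W^i,\mu^n,\tau_i)^{-1}\in\P(\Omega).
\end{equation}

\subsection{The mean field game}
For $w\in\C$, write $w_{[t]}=w_{\cdot\wedge t}$ for its past and $\Delta_tw=w-w_{[t]}$ for its future increments. For $m\in\P(\Y)$, let $m_{[t]}$ be the image of $m$ under $(w,s)\mapsto(w_{[t]},s\wedge t)$. For $x=(b,w,m)$, let $x_{[t]}=(b_{[t]},w_{[t]},m_{[t]})$. The map $x\mapsto x_{[t]}$ is continuous, and
\[
(x_{[t]})_{[s]}=x_{[s\wedge t]},\qquad x_{[T]}=x,\qquad m_{[0]}=\delta_{(0,0)}.
\]
The coordinates on $\Omega$ are denoted by $X=(B,W,\mu)$ and $\tau$. They generate the filtrations $\F^X_t=\sigma(X_{[t]})$, $\F^\tau_t=\sigma(\tau\wedge t)$ and $\F^{X,\tau}_t=\F^X_t\vee\F^\tau_t$. For any filtration we put $\F_{t+}=\bigcap_{s>t}\F_s$ if $t<T$, and $\F_{T+}=\F_T$.

\begin{definition}\label{def:MFE}
A law $P\in\P(\Omega)$ is a \emph{weak MFE} if it has the following properties.
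\begin{enumerate}
\item $(B,W)$ is a two-dimensional $(\F^{X,\tau}_{t+})$-Wiener process.
\item $W$ and $(B,\mu)$ are independent.
\item (Compatibility) For each $t$, the $\sigma$-fields $\F^\tau_{t+}$ and $\F^X_T$ are conditionally independent given $\F^X_{t+}$.
\item (Optimality) $\E^{P'}[G(X,\tau)]\le\E^P[G(X,\tau)]$ for every $P'\in\P(\Omega)$ which satisfies (1--3) and gives $X$ the same law as $P$ does.
\item $\mu$ is the conditional law of $(W,\tau)$ given $(B,\mu)$.
\end{enumerate}
\end{definition}

A \emph{strong MFE} is a stopping time $\tau^*$ of the canonical process $(B,W)$ on $(\C^2,\W^2)$ which maximizes $\sigma\mapsto\E[G(B,W,\nu,\sigma)]$ over all $[0,T]$-valued stopping times, where $\nu$ is the conditional law of $(W,\tau^*)$ given $B$. We identify it with the law of $(B,W,\nu,\tau^*)$ on $\Omega$.

The three results below are Theorems 4.6, 4.4 and 4.5 of \cite{CDL}, in the numbering of the arXiv version.

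\begin{theorem}\label{th:existence}
Every game satisfying assumption \textbf{D} has a weak MFE.
\end{theorem}

\begin{theorem}\label{th:limit}
Under assumption \textbf{D}, let $P_n$ be the law \eqref{eq:Pn} of an $\epsilon_n$-Nash equilibrium of the $n$-player game, where $\epsilon_n\to0$. Then the sequence $(P_n)$ is tight, and all of its limit points are weak MFE.
\end{theorem}

\begin{theorem}\label{th:converse}
Under assumption \textbf{D}, every weak MFE is the limit of the laws \eqref{eq:Pn} of some $\epsilon_n$-Nash equilibria with $\epsilon_n\to0$. For a strong MFE $\tau^*$, one may use the profiles $\tau_i=\tau^*(B,W^i)$.
\end{theorem}

\section{Compatibility and optimality as linear constraints}\label{se:tools}

We first dispose of the right-continuous filtrations. Properties (1) and (3) are implied, respectively, by
\begin{enumerate}
\item[(1$'$)] $(B,W)$ has law $\W^2$, and $(\Delta_tB,\Delta_tW)$ is independent of $(X_{[t]},\tau\wedge t)$ for each $t$;
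\item[(3$'$)] $\tau\wedge t$ and $X$ are conditionally independent given $X_{[t]}$, for each $t$.
\end{enumerate}
The first implication is standard. For the second, let $t<T$ and $A\in\F^\tau_{t+}$. By (3$'$) we have $P(A\,|\,X)=\limsup_jP(A\,|\,\F^X_{t+1/j})$ a.s., and the right-hand side is $\F^X_{t+}$-measurable.

\subsection{Consistent laws}
Let $\HH_t$ be the set of $h\in C_b(\C)$ which depend only on $\Delta_tw$ and satisfy $\langle\W,h\rangle=0$. Let $\M$ be the set of $m\in\P(\Y)$ such that $\langle m,\varphi\rangle=0$ for all functions of the form
\begin{equation}\label{eq:phi}
\varphi(w,s)=g(w_{[t]},s\wedge t)\,h(w),\qquad t\in[0,T],\ g\in C_b(\Y),\ h\in\HH_t.
\end{equation}
Equivalently, under $m$ the path $w$ has law $\W$ (take $t=0$), and $\Delta_tw$ is independent of $(w_{[t]},s\wedge t)$ for each $t$. The set $\M$ is closed and tight, hence compact.

Let $\K$ be the set of $P\in\P(\Omega)$ such that, for all $t$, all $h\in\HH_t$ and all bounded continuous $f$ and $g$,
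\begin{enumerate}
\item[(K.1)] $P(\mu\in\M)=1$;
\item[(K.2)] $\E^P[f(B_{[t]},\mu_{[t]})\,h(B)]=0$;
\item[(K.3)] $\E^P[f(B,\mu)\,g(W,\tau)]=\E^P[f(B,\mu)\,\langle\mu,g\rangle]$.
\end{enumerate}
Condition (K.2) says that $B$ has law $\W$ and that $\Delta_tB$ is independent of $(B_{[t]},\mu_{[t]})$. Condition (K.3) is property (5).

\begin{lemma}\label{le:K}
The set $\K$ is convex and compact, and each $P\in\K$ has properties (1), (2), (3) and (5).
\end{lemma}

\begin{proof}
Let $P\in\K$. By (K.1) and (K.3), the conditional law of $W$ given $(B,\mu)$ is $\W$. This gives (2), and shows that $(B,W)$ has law $\W^2$. The remaining coordinates $(\mu,\tau)$ lie in the compact set $\M\times[0,T]$, so $\K$ is tight. It is closed and convex because each of (K.1--3) is preserved by weak limits and by mixtures.

Fix $t$ and put $Y=(W_{[t]},\tau\wedge t)$. Again by (K.1) and (K.3), conditionally on $(B,\mu)$ the variable $Y$ has law $\mu_{[t]}$ and is independent of $\Delta_tW$. Thus
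\begin{equation}\label{eq:conditional}
P(Y\in\cdot\,|\,B,\mu,\Delta_tW)=\mu_{[t]}.
\end{equation}
The three variables $\Delta_tB$, $\Delta_tW$ and $(B_{[t]},\mu_{[t]})$ are independent by (K.2) and (2). By \eqref{eq:conditional}, the law of $Y$ given all three depends only on the last one, which proves (1$'$). Identity \eqref{eq:conditional} also shows that $Y$ and $(B,\mu,\Delta_tW)$ are conditionally independent given $(B_{[t]},\mu_{[t]})$. Moving the component $W_{[t]}$ of $Y$ into the conditioning gives (3$'$).
\end{proof}

\subsection{A test for optimality}
Setting $F=0$ for $(b,w)$ in a Borel null set changes no expected reward, so we assume that $F(b,w,\cdot,\cdot)$ is always continuous. It is then uniformly continuous, since its domain is compact. Metrize $\P(\Y)$ by the $1$-Wasserstein distance $d$ associated with the bounded metric $(1\wedge\|w-w'\|_\infty)+|s-s'|$, and define
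\[
\eta(\delta)=\int\sup\big\{|G(b,w,m,t)-G(b,w,m',t')| : d(m,m')\le\delta,\ |t-t'|\le\delta\big\}\,\W^2(db,dw).
\]
By dominated convergence, $\eta(\delta)\to0$ as $\delta\to0$. Let $\lceil s\rceil_N$ denote the first multiple of $T/N$ strictly greater than $s$ if $s<T$, and put $\lceil T\rceil_N=T$. Rounding a time in this way, with the population measure held fixed, changes its expected reward by at most $\eta(T/N)$.

\begin{definition}
A \emph{rule} is a map $\kappa:\X\to\P([0,T])$ of the form
\[
\kappa(x)=\sum_{k=1}^Np_k(x_{[t_k]})\,\delta_{t_k},\qquad 0=t_0<t_1<\cdots<t_N=T,
\]
with Borel functions $p_k:\X\to[0,1]$. It is \emph{continuous} if the $p_k$ are. The \emph{regret} of $P\in\P(\Omega)$ against $\kappa$ is
\[
R(P,\kappa)=\E^P\Big[\sum_{k=1}^Np_k(X_{[t_k]})\,G(X,t_k)-G(X,\tau)\Big].
\]
\end{definition}

By merging grids we see that the continuous rules form a convex set, and $R$ is affine in each argument. The image of $\kappa(x)$ under $s\mapsto s\wedge t$ is
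\begin{equation}\label{eq:causal}
\sum_{k:\,t_k<t}p_k(x_{[t_k]})\,\delta_{t_k}+\Big(1-\sum_{k:\,t_k<t}p_k(x_{[t_k]})\Big)\delta_t.
\end{equation}
Only dates \emph{strictly} before $t$ appear in these sums. This is what drives the existence proof.

The next lemma is an instance of a well-known fact about stable convergence \cite{JM}.

\begin{lemma}\label{le:continuity}
For a continuous rule $\kappa$, the function $R(\cdot,\kappa)$ is continuous on the set of $P\in\P(\Omega)$ under which $(B,W)$ has law $\W^2$.
\end{lemma}

\begin{proof}
This is clear if $F$ is continuous in all its variables. In general, $(b,w)\mapsto F(b,w,\cdot,\cdot)$ is a bounded Borel map into the separable Banach space $C(\P([0,T])\times[0,T])$, and is therefore a limit in $L^1(\W^2)$ of bounded continuous maps. Substituting one of these for $F$ changes $R(P,\kappa)$ by at most twice the $L^1$ distance, uniformly in $P$.
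\end{proof}

\begin{lemma}\label{le:rules}
Let $P\in\P(\Omega)$, $N\ge1$ and $t_k=kT/N$. Suppose that
\begin{equation}\label{eq:grid}
P(\tau<t_k\,|\,X)\ \text{ is a.s.\ a function of } X_{[t_k]},\qquad k=1,\ldots,N-1.
\end{equation}
Then there is a rule $\kappa$ with $\kappa(X)=P(\lceil\tau\rceil_N\in\cdot\,|\,X)$ a.s., and there are continuous rules $\kappa^j$ on the same grid with $\kappa^j(X)\to\kappa(X)$ a.s. Moreover, property (3) implies \eqref{eq:grid} for every $N$.
\end{lemma}

\begin{proof}
Any Borel functions $f_1,\ldots,f_{N-1}:\X\to[0,1]$ define a rule on this grid through
\[
\kappa(x)[0,t_k]=\max_{l\le k}f_l(x_{[t_l]}),\qquad 1\le k<N.
\]
Since $\{\lceil\tau\rceil_N\le t_k\}=\{\tau<t_k\}$ for $k<N$, we obtain $\kappa$ by choosing $f_k(X_{[t_k]})=P(\tau<t_k\,|\,X)$. To obtain $\kappa^j$, replace each $f_k$ by continuous $[0,1]$-valued functions converging to it almost everywhere for the law of $X_{[t_k]}$. For the last claim, note that under (3) the variable $P(\tau<s\,|\,X)$ has a version measurable for $\F^X_{s+}\subset\F^X_{t_k}$ whenever $s<t_k$, and let $s\uparrow t_k$.
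\end{proof}

\begin{proposition}\label{pr:test}
If $P\in\K$ and $R(P,\kappa)\le0$ for every continuous rule $\kappa$, then $P$ is a weak MFE.
\end{proposition}

\begin{proof}
By Lemma \ref{le:K}, only (4) remains. Let $P'$ be as in (4), and apply Lemma \ref{le:rules} to $P'$. As $X$ has the same law under $P$ and $P'$, bounded convergence gives
\[
\E^{P'}[G(X,\lceil\tau\rceil_N)]-\E^P[G(X,\tau)]=\lim_{j\to\infty}R(P,\kappa^j)\le0.
\]
Now let $N\to\infty$.
\end{proof}

\section{Existence of weak equilibria}\label{se:existence}

We first satisfy the inequalities of Proposition \ref{pr:test} one at a time, by letting the entire population follow the given rule.

\begin{lemma}\label{le:follow}
For every continuous rule $\kappa$ there is $P\in\K$ with $R(P,\kappa)=0$.
\end{lemma}

\begin{proof}
Define a continuous map $\Phi:\C\times\P(\Y)\to\P(\Y)$ by
\[
\Phi(b,m)(dw,ds)=\W(dw)\,\kappa(b,w,m)(ds).
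\]
Formula \eqref{eq:causal} has two consequences. First, under $\Phi(b,m)$ the law of $s\wedge t$ given $w$ depends only on $w_{[t]}$, so $\Phi(b,m)\in\M$. Second,
\begin{equation}\label{eq:delay}
\Phi(b,m)_{[t]}\ \text{ is a function of }\ (b_{[t_{k-1}]},m_{[t_{k-1}]}),\qquad\text{for } t_{k-1}<t\le t_k.
\end{equation}

Let $B$ be a Wiener process. Start from any deterministic $\nu^0\in\P(\Y)$, and set $\nu^{k+1}=\Phi(B,\nu^k)$. By \eqref{eq:delay} and induction, $\nu^k_{[t]}$ is a function of $B_{[t]}$ for all $k$ and $t$. Furthermore,
\[
\nu^{k+1}_{[t_k]}=\nu^k_{[t_k]},\qquad k=0,\ldots,N.
\]
Indeed, both sides equal $\delta_{(0,0)}$ for $k=0$, and \eqref{eq:delay} with $t=t_k$ carries the identity from $k-1$ to $k$. The case $k=N$ says that $\mu:=\nu^N$ satisfies $\mu=\Phi(B,\mu)$.

Take a Wiener process $W$ independent of $B$, put $X=(B,W,\mu)$, and draw $\tau$ with conditional law $\kappa(X)$ given $X$. Let $P$ be the law of $(X,\tau)$. Then $R(P,\kappa)=0$ by the choice of $\tau$. Condition (K.1) holds because $\Phi$ takes values in $\M$, and (K.2) holds because $\mu_{[t]}$ is a function of $B_{[t]}$. Finally, the law of $(W,\tau)$ given $(B,\mu)$ is $\Phi(B,\mu)=\mu$, which is (K.3).
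\end{proof}

\subsection*{Proof of Theorem \ref{th:existence}}
Suppose that there is no weak MFE. By Proposition \ref{pr:test}, the sets $\{P\in\K:R(P,\kappa)>0\}$ cover $\K$ as $\kappa$ ranges over the continuous rules. They are open in $\K$ by Lemma \ref{le:continuity}, so finitely many rules $\kappa_1,\ldots,\kappa_r$ suffice. The set
\[
Z=\big\{(R(P,\kappa_1),\ldots,R(P,\kappa_r)):P\in\K\big\}\subset\R^r
\]
is therefore disjoint from $(-\infty,0]^r$. It is compact and convex, and it is nonempty by Lemma \ref{le:follow}. Strict separation gives $\lambda\in\R^r$ with
\[
\min_{z\in Z}\lambda\cdot z>\sup_{y\in(-\infty,0]^r}\lambda\cdot y.
\]
The supremum is finite, so all $\lambda_j\ge0$ and the supremum is zero. Since $\lambda\ne0$, we may assume that $\sum_j\lambda_j=1$. Then $\kappa=\sum_j\lambda_j\kappa_j$ is a continuous rule with $R(P,\kappa)>0$ for every $P\in\K$, contradicting Lemma \ref{le:follow}.
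\hfill\qedsymbol

\begin{remark}
In each law built in Lemma \ref{le:follow}, $\mu$ is a function of $B$. Mixtures and limits of such laws need not have this property, which is why the argument produces a weak equilibrium.
\end{remark}

\section{Proofs of the two limit theorems}\label{se:limits}

For a rule $\kappa$ and $u\in(0,1)$, define the quantile
\[
q_\kappa(x,u)=\min\{t:\kappa(x)[0,t]\ge u\}.
\]
It takes values in the grid of $\kappa$, and the event $\{q_\kappa(x,u)\le t\}$ is determined by $x_{[t]}$ and $u$. If $U$ is uniform on $(0,1)$, then $q_\kappa(x,U)$ has law $\kappa(x)$. Note also that a change in one player's stopping time moves $\mu^n$ by at most $T/n$ in the distance $d$.

\subsection{Proof of Theorem \ref{th:limit}}
Under each $P_n$ the pair $(B,W)$ has law $\W^2$, so tightness needs to be checked only for $\mu^n$. Given $\epsilon>0$, choose compact sets $C_j\subset\C$ with $\W(C_j^c)\le\epsilon4^{-j}$. By Markov's inequality, with probability at least $1-\epsilon$ the measure $\mu^n$ lies in the compact set
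\[
\{m\in\P(\Y):m(C_j^c\times[0,T])\le2^{-j}\text{ for all }j\ge1\}.
\]
Thus $(P_n)$ is tight. We verify the hypotheses of Proposition \ref{pr:test} for a limit point $P$.

\textbf{The limit lies in $\K$:}
Each $P_n$ satisfies (K.2), because $\mu^n_{[t]}$ is $\F^n_t$-measurable. It satisfies (K.3) by the definition of $\mu^n$. Both conditions pass to the limit. For (K.1) we use the second moment argument familiar from propagation of chaos \cite{Sznitman}. Let $\varphi$ be as in \eqref{eq:phi}. The variables $g(W^i_{[t]},\tau_i\wedge t)$ are $\F^n_t$-measurable, while the $h(W^i)$ are centered, mutually independent, and jointly independent of $\F^n_t$. Hence the $\varphi(W^i,\tau_i)$ are orthogonal in $L^2$, and
\[
\E^{P_n}[\langle\mu,\varphi\rangle^2]\le\|\varphi\|_\infty^2/n.
\]
It follows that the continuous function $m\mapsto\langle m,\varphi\rangle$ vanishes on the support of $P\circ\mu^{-1}$. As $\varphi$ was arbitrary, this support is contained in $\M$.

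\textbf{The regrets are nonpositive:}
Let $\kappa$ be a continuous rule, and put $X^i=(B,W^i,\mu^n)$. For each $u$, the time $q_\kappa(X^i,u)$ is an $\FF^n$-stopping time. Using it as a deviation for player $i$, we get
\[
\E[G(X^i,q_\kappa(X^i,u))]\le\E[G(X^i,\tau_i)]+\epsilon_n+\eta(T/n).
\]
Integrating in $u$ and averaging over $i$ gives $R(P_n,\kappa)\le\epsilon_n+\eta(T/n)$. By Lemma \ref{le:continuity}, $R(P,\kappa)\le0$.
\hfill\qedsymbol

\subsection{Proof of Theorem \ref{th:converse}}
Let $P$ be a weak MFE. We first observe that
\begin{equation}\label{eq:allrules}
R(P,\kappa)\le0\qquad\text{for every rule }\kappa.
\end{equation}
To see this, define $P'$ by keeping the law of $X$ and giving $\tau$ the conditional law $\kappa(X)$. Then $P'$ inherits (2), and it satisfies (3$'$) by \eqref{eq:causal}. Since $(\Delta_tB,\Delta_tW)$ is a function of $X$ which is independent of $X_{[t]}$, property (3$'$) yields (1$'$). Thus (4) applies to $P'$ and gives \eqref{eq:allrules}.

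Fix $n\ge2$ and let $t_k=kT/n$. We use the familiar device of extracting auxiliary randomness from Brownian increments (see for instance \cite{DPT}), and we take all of it from player $n$.

\textbf{Simulation of $\mu$:}
From increments of $W^n$ over disjoint intervals, form independent uniform variables $U_1,\ldots,U_n,V_1,\ldots,V_{n-1}$ with values in $(0,1)$. We take the interval for $U_k$ inside $[t_{k-1},t_k]$, and those for the $V_i$ inside $[0,t_1]$. Every probability kernel into a Polish space can be realized as a measurable function of its argument and a uniform variable \cite[Lemma 3.22]{Kallenberg}. Choose $\phi_k$ accordingly, so that $\phi_k(b,m,U_k)$ has law
\[
P\big(\mu_{[t_k]}\in\cdot\,\big|\,B_{[t_k]}=b,\ \mu_{[t_{k-1}]}=m\big),
\]
and set
\begin{equation}\label{eq:simulate}
\nu^0=\delta_{(0,0)},\qquad\nu^k=\phi_k(B_{[t_k]},\nu^{k-1},U_k),\qquad\nu=\nu^n.
\end{equation}
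Under $P$, property (1) makes $\Delta_{t_k}B$ independent of $(B_{[t_k]},\mu_{[t_k]})$. The kernel above is therefore also the law of $\mu_{[t_k]}$ given $(B,\mu_{[t_0]},\ldots,\mu_{[t_{k-1}]})$. By induction, $(B,\nu^0,\ldots,\nu^n)$ has the law of $(B,\mu_{[t_0]},\ldots,\mu_{[t_n]})$ under $P$. In particular, $\nu_{[t_k]}$ is a.s.\ equal to the $\F^n_{t_k}$-measurable variable $\nu^k$. By (2), for each $i<n$ the triple $X^i=(B,W^i,\nu)$ has the law of $X$ under $P$.

\textbf{The profile and its limit:}
Lemma \ref{le:rules} provides a rule $\kappa$ with $\kappa(X)=P(\lceil\tau\rceil_n\in\cdot\,|\,X)$. Put
\[
\tau_i=q_\kappa(X^i,V_i),\qquad i<n.
\]
After modification on a null set, these are $\FF^n$-stopping times. Each $(X^i,\tau_i)$ has the law of $(X,\lceil\tau\rceil_n)$ under $P$. Let $\tau_n$ be any response of player $n$ to $\tau_1,\ldots,\tau_{n-1}$ which is optimal up to $1/n$.

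Given $(B,\nu)$, the pairs $(W^i,\tau_i)$ with $i<n$ are i.i.d. By (5), they are distributed as samples from $\nu$ whose times have been rounded. The law of $\nu$ does not depend on $n$, and both the rounding and the addition of player $n$ move the empirical measure by $O(1/n)$. The conditional law of large numbers thus gives
\begin{equation}\label{eq:LLN}
d(\mu^n,\nu)\to0\quad\text{in probability}.
\end{equation}
Together with the identification of the law of $(X^i,\tau_i)$, this shows that $P_n\to P$.

\textbf{The Nash property:}
Fix $i<n$. For every $\FF^n$-stopping time $\sigma$,
\begin{equation}\label{eq:gamma}
\big|J_i(\vec\tau^{\,-i},\sigma)-\E[G(X^i,\sigma)]\big|\le\gamma_n:=\inf_{\delta>0}\big\{\eta(\delta+T/n)+2\|F\|_\infty\PP(d(\mu^n,\nu)>\delta)\big\},
\end{equation}
and $\gamma_n\to0$ by \eqref{eq:LLN}. According to \eqref{eq:simulate}, $X^i$ is a.s.\ a function of $X^i_{[t_k]}$ and of the increments of $(B,W^i,W^n)$ after $t_k$. These increments are independent of $\F^n_{t_k}$, and hence of the pair $(X^i_{[t_k]},1_{\{\sigma<t_k\}})$. The law of $(X^i,\sigma)$ therefore satisfies \eqref{eq:grid}, and by Lemma \ref{le:rules} the law of $\lceil\sigma\rceil_n$ given $X^i$ is described by a rule. Now \eqref{eq:allrules} yields
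\[
\E[G(X^i,\lceil\sigma\rceil_n)]\le\E^P[G(X,\tau)]\le\E[G(X^i,\tau_i)]+\eta(T/n).
\]
Undo the rounding of $\sigma$, and apply \eqref{eq:gamma} to both $\sigma$ and $\tau_i$. In view of the choice of $\tau_n$, the profile is an $\epsilon_n$-Nash equilibrium with
\[
\epsilon_n=2\gamma_n+2\eta(T/n)+1/n\to0.
\]
For $n=1$, any profile will do, with $\epsilon_1=2\|F\|_\infty$.

\textbf{Strong equilibria:}
Let $\tau^*$ be a strong MFE, with conditional law $\nu=\nu(B)$. Put $\tau_i=\tau^*(B,W^i)$ and $X^i=(B,W^i,\nu)$ for all $i\le n$. Given $B$, the pairs $(W^i,\tau_i)$ are i.i.d.\ with law $\nu$. Hence \eqref{eq:LLN} holds, $P_n$ converges to the law of $(B,W,\nu,\tau^*)$, and \eqref{eq:gamma} holds for every $i\le n$. For any deviation $\sigma$, the time $\lceil\sigma\rceil_n$ is a.s.\ equal to a stopping time of the raw filtration. Fixing the paths $W^j$ for $j\ne i$ turns it into a stopping time of $(B,W^i)$. By Fubini's theorem and the optimality of $\tau^*$,
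\[
\E[G(X^i,\lceil\sigma\rceil_n)]\le\E[G(X^i,\tau_i)].
\]
The profile is therefore a $(2\gamma_n+\eta(T/n))$-Nash equilibrium.
\hfill\qedsymbol

\end{document}
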